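\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Whitehead products and the Hilali conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

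\begin{abstract}
We study the total Betti number of a rationally elliptic space $X$ through the
derived category of its minimal model. Let $p$ and $q$ be the ranks of the odd
and of the even homotopy of $X$. The Hilali conjecture predicts that
$\dim H^*(X;\QQ)\geq p+q$. We prove that $2\dim H^*(X;\QQ)\geq 3p-s+2h-3$, where
$h$ is the rank of the Hurewicz map and $s$ is the dimension of the span of the
Whitehead products of rational homotopy classes of even degree. It follows that
the conjecture holds whenever $p\geq q(q+5)/2$, with no assumption on the
differential of the model. The proof uses a filtration of the model in which the
generators have weights $2$ and $3$, together with the absence of zero divisors
in a quotient of the Koszul dual algebra. We do not prove the conjecture in
full.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in rational homotopy theory is to compare the size of the
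homotopy of a space with the size of its cohomology. A simply connected space
$X$ is called \emph{rationally elliptic} if both $\pi_*(X)\ot\QQ$ and
$H^*(X;\QQ)$ are finite dimensional. For such a space we put
\[
p=\dim \pi_{\odd}(X)\ot\QQ,\qquad q=\dim \pi_{\even}(X)\ot\QQ,\qquad
\beta=\dim H^*(X;\QQ).
\]
By a theorem of Halperin we have $p\geq q$, and if $p=q$ then $X$ has a pure
minimal model (see \cite[\S 32]{FHT}). In 1990, Hilali \cite{Hi} conjectured that
every rationally elliptic space satisfies
\begin{equation}\label{eq:Hilali}
\beta\geq p+q.
\end{equation}

Much of the work on this conjecture restricts the shape of the minimal model.
Hilali proved it for pure models. Hilali and Mamouni \cite{HM} treated several
further classes, including formal spaces. Fern\'andez de Bobadilla, Fres\'an,
Mu\~noz and Murillo \cite{FFMM} proved it for hyperelliptic models, and Amann
\cite{Am} for two-stage models. Lupton \cite{Lu} obtained lower bounds for $\beta$
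when the differential has homogeneous word length. The conjecture has also been
checked in formal dimension at most $16$ by Nakamura and Yamaguchi \cite{NY}, and
at most $20$ by Cattalani and Milivojevi\'c \cite{CM}. For an arbitrary model,
F\'elix and Halperin \cite{FH} showed that the rational
Lusternik--Schnirelmann category is at least $p$, which gives $\beta\geq p+1$.
However large $p$ is, this estimate misses \eqref{eq:Hilali} by $q-1$.

In this article we raise the coefficient of $p$ from $1$ to $3/2$, at the cost of
an error term which is bounded in terms of $q$. Let $h$ be the rank of the
rational Hurewicz map of $X$. Let $s$ be the dimension of the subspace of
$\pi_{\odd}(X)\ot\QQ$ spanned by the Whitehead products of pairs of classes of
even degree. Our first result is the following estimate.

\begin{maintheorem}[Corollary \ref{cor:spaces}]\label{thmA}
Every rationally elliptic space satisfies
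\[
2\beta\geq 3p-s+2h-3.
\]
\end{maintheorem}

This is a special case of Theorem \ref{thm:main}, in which $s$ is replaced by the
dimension of the even part of any ideal $J$ of the homotopy Lie algebra $L$ such
that the enveloping algebra of $L/J$ has no zero divisors. Since
$s\leq q(q+1)/2$, we obtain our second result.

\begin{maintheorem}[Corollary \ref{cor:Hilali}]\label{thmB}
The Hilali conjecture holds for every rationally elliptic space with
$p\geq s+2q-2h+2$. In particular, it holds whenever
\[
p\geq \frac{q(q+5)}{2}.
\]
\end{maintheorem}

The last condition involves only the ranks of the homotopy groups. We stress that
Theorem \ref{thmB} is not the full conjecture. Our argument does not decide the
range $q<p<s+2q-2h+2$; see Remark \ref{rem:limit}.

Let us outline the proof. Let $A=(\La V,d)$ be the minimal model of $X$. In the
derived category $\cD(A)$, the module $A$ is an iterated extension of $\beta$
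shifted copies of $\QQ$, and consecutive copies are glued by elements of the
Koszul dual algebra $\Ext_A(\QQ,\QQ)\cong UL$. We give weight $3$ to the
generators of $A$ which are dual to $L/J$ and weight $2$ to the others, and we
let $W_n\subset A$ be the ideal of elements of weight at least $n$. We show that
\begin{enumerate}
\item every morphism from $W_n$ to a shift of $\QQ$ vanishes on $W_{n+3}$;
\item if such a morphism does not vanish on $W_{n+2}$, then no nonzero element of
$\Ext_A(\QQ,\QQ)$ annihilates it;
\item the inclusion $W_{3p-s}\to A$ is nonzero in $\cD(A)$.
\end{enumerate}
We then make the inclusion $W_n\to A$ vanish by increasing $n$, removing the
copies of $\QQ$ in turn. By (1), each copy costs at most three units of weight. By
(2), a copy which costs three units is not glued to the next one, so that both can
be removed at once. Thus the average cost is at most two, up to a bounded error,
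and (3) gives the theorem.

For the filtration by word length, the analogues of (1) and (3) are classical.
They underlie the comparison between category and depth due to F\'elix, Halperin,
Jacobsson, L\"ofwall and Thomas \cite{FHJLT}. Counting the layers of an object by
means of morphisms which vanish on each layer is the method of the ghost lemma,
cf.\ \cite{Ch}. The observation that a layer of rank one is incompatible with the
absence of zero divisors is also not new. Over commutative rings it appears in the
linear lower bounds for torus actions and for differential modules, see Allday and
Puppe \cite{AP} and Avramov, Buchweitz and Iyengar \cite{ABI}. For nilpotent Lie
algebras the corresponding bound is due to Dixmier \cite{Di}. In our situation $UL$
may have zero divisors, and the purpose of the two weights is to keep part of
this gain in their presence.

Section \ref{sec:pre} collects the facts we need on graded Lie algebras and
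constructs a resolution of the ground field. In Section \ref{sec:weight} we
introduce the weight filtration and prove (1), (2) and (3). In Section
\ref{sec:bounds} we carry out the count and deduce Theorems \ref{thmA} and
\ref{thmB}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
We work over a field $k$ of characteristic zero. Gradings are cohomological, and
a lower degree $i$ means the upper degree $-i$. We write $M^\vee$ for the graded
dual of $M$ and $\Sg$ for the shift. The Koszul sign rule is in force; signs which
play no role are written $\pm$. Our reference for Sullivan algebras and semifree
modules is \cite{FHT}.

Throughout, $A=(\La V,d)$ is a minimal Sullivan algebra such that $V=V^{\geq 2}$
and $H(A)$ are finite dimensional. We put
\[
p=\dim V^{\odd},\qquad q=\dim V^{\even},\qquad \beta=\dim H(A).
\]
We write $A^+$ for the augmentation ideal and $h$ for the rank of the map
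$H(A^+)\to V$ induced by $A^+\to A^+/(A^+)^2=V$. The derived category of dg
$A$-modules is denoted by $\cD(A)$.

We have $d=d^{(1)}+d^{(2)}+\cdots$, where $d^{(r)}$ raises the word length by $r$.
The \emph{homotopy Lie algebra} $L$ of $A$ is given by $L_i=(V^{i+1})^\vee$, with
the bracket dual to $d^{(1)}\colon V\to\La^2V$. It is concentrated in lower degrees
$\geq 1$, and $\dim L_{\even}=p$, $\dim L_{\odd}=q$. For a graded $L$-module $N$,
the Chevalley--Eilenberg complex $C^*(L;N)=\La V\ot N$ is a dg module over
$(\La V,d^{(1)})$. Its cohomology in word length $i$ is
$H^i(L;N)=\Ext^i_{UL}(k,N)$.

\subsection{Graded Lie algebras}
We will use the following form of Poincar\'e duality.

\begin{theorem}[{\cite[\S 36]{FHT}}]\label{thm:depth}
Let $E$ be a finite dimensional graded Lie algebra concentrated in lower degrees
$\geq 1$. Then $H^i(E;UE)=0$ for $i\neq\dim E_{\even}$.
\end{theorem}

Let $J\subset L$ be a graded ideal. Let $\fp=J\cdot UL=UL\cdot J$ be the kernel of
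$UL\to U(L/J)$. By the Poincar\'e--Birkhoff--Witt theorem, $UL$ is free over $UJ$
on either side. Since $J$ is finite dimensional, Theorem \ref{thm:depth} gives
\begin{equation}\label{eq:HJU}
H^i(J;UL)=0\quad\text{for } i\neq\dim J_{\even}.
\end{equation}
Put $\Ga=(UL)^\vee$, with the left action of $L$ induced by right multiplication
on $UL$. We have $H^i(J;\Ga)=\Tor_i^{UJ}(UL,k)^\vee$, and therefore
\begin{equation}\label{eq:HJG}
H^0(J;\Ga)=\Ga^J=(UL/\fp)^\vee,\qquad H^i(J;\Ga)=0\quad\text{for } i>0.
\end{equation}
For $J=L$, this says that the cohomology of $C^*(L;\Ga)$ is $k$, placed in word
length $0$.

\begin{lemma}\label{lem:regular}
Suppose that $U(L/J)$ has no zero divisors. If $u,\lambda\in UL$ are homogeneous,
$u\neq 0$ and $\lambda\notin\fp$, then $u\lambda\neq 0$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $UJ$. Since $I\cdot UL=UL\cdot I=\fp$, we have
$\fp^n=I^n\cdot UL$. As $UL$ is free over $UJ$, the right $U(L/J)$-module
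\[
\fp^n/\fp^{n+1}\cong (I^n/I^{n+1})\ot_{UJ}UL\cong (I^n/I^{n+1})\ot U(L/J)
\]
is free. The intersection of the $\fp^n$ is zero for degree reasons, so $u$ has a
nonzero class in some $\fp^n/\fp^{n+1}$. In a free module over a ring without zero
divisors, this class is not annihilated by the nonzero image of $\lambda$.
\end{proof}

\subsection{The resolution of the ground field}

\begin{definition}
Let $N$ be a graded $L$-module. A \emph{minimal module on $N$} is a dg $A$-module
whose underlying graded module is $\prod_{i\geq 0}\La^iV\ot N$ and whose
differential has the form $D=D^{(1)}+D^{(2)}+\cdots$, where $D^{(r)}$ raises the
word length by $r$ and $D^{(1)}$ is the differential of $C^*(L;N)$.
\end{definition}

The product is taken in graded vector spaces. If $N$ is bounded below, it is just
$A\ot N$. The next lemma is a standard description of the acyclic closure of $A$;
we include a proof in the form which we need.

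\begin{lemma}\label{lem:resolution}
There is a minimal module $P=A\ot\Ga$ on $\Ga$, and it is a semifree resolution of
$k$.
\end{lemma}

\begin{proof}
We construct the $D^{(r)}$ inductively, starting from $P_1=C^*(L;\Ga)$. Suppose that
$D^{(1)},\dots,D^{(r)}$ are given, that each $D^{(i)}$ satisfies the Leibniz rule
with respect to $d^{(i)}$, and that $\sum_{i+j=m}D^{(i)}D^{(j)}=0$ for $m\leq r+1$.
Put provisionally $D^{(r+1)}=d^{(r+1)}\ot 1$. The operator
$\Theta=\sum_{i+j=r+2}D^{(i)}D^{(j)}$ is $\La V$-linear because $d^2=0$. It commutes
with $D^{(1)}$, since it is the lowest term of the square of
$D^{(1)}+\dots+D^{(r+1)}$.

Now $P_1$ is a semifree resolution of $k$ over $(\La V,d^{(1)})$, compatible with
the grading by word length. Hence the complex of its $\La V$-linear endomorphisms
is quasi-isomorphic to $\Hom_k(\Ga,k)$, and it has no cohomology among the maps
which raise the word length by a positive amount. So $\Theta=[D^{(1)},\theta]$ for a
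$\La V$-linear map $\theta$ of degree $1$ which raises the word length by $r+1$. We
replace $D^{(r+1)}$ by $D^{(r+1)}-\theta$, which completes the induction.

In each degree only finitely many word lengths occur. Thus $D=\sum D^{(r)}$ is
defined, and the filtration by word length shows that $H(P)=k$. Finally $P$ is
semifree, because $\Ga=\Ga^{\geq 0}$ and $D(\Ga^n)\subset A^{\geq 2}\ot\Ga^{<n}$.
\end{proof}

Let $\varphi\colon P\to P$ be a homogeneous $A$-linear chain map, and let
$\bar\varphi\colon\Ga\to\Ga$ be its reduction modulo $A^+$. The lowest term of the
equation $[D,\varphi]=0$ says that $\bar\varphi$ is $L$-linear. So its transpose is
an endomorphism of the right $UL$-module $\Ga^\vee=UL$. In other words, there is a
homogeneous element $u_\varphi\in UL$ with
\begin{equation}\label{eq:action}
\lambda\circ\bar\varphi=\pm\, u_\varphi\lambda
\qquad\text{for all homogeneous }\lambda\in\Ga^\vee=UL.
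\end{equation}
If $u_\varphi=0$, the composite of $\varphi$ with the quasi-isomorphism $P\to k$
vanishes, so that $\varphi$ is zero in $\cD(A)$.

\section{The weight filtration}\label{sec:weight}

In this section we fix a graded ideal $J\subset L$ and put $s_J=\dim J_{\even}$.

\subsection{Definition and first properties}
Let $V''\subset V$ be the annihilator of $J$ and let $V'$ be a graded complement of
$V''$. Thus $V'$ is dual to $J$ and $V''$ is dual to $L/J$. Since $J$ is an ideal,
\begin{equation}\label{eq:ideal}
d^{(1)}(V'')\subset\La^2V''.
\end{equation}

\begin{definition}
The elements of $\La^iV'\ot\La^aV''\ot N$ are said to have \emph{bidegree} $(i,a)$
and \emph{weight} $2i+3a$. For a minimal module $C$ on $N$, we let $W_nC$ be the
product of the components of weight $\geq n$. We write $W_n=W_nA$.
\end{definition}

Notice that $W_1=W_2=A^+$. Let $C$ be a minimal module on $N$. We decompose its
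differential as $D=\sum D_j$, where $D_j$ raises the weight by $j$, and we write
$D^{i,a}$ for its component of bidegree $(i,a)$. By \eqref{eq:ideal},
\[
D^{(1)}=D^{1,0}+D^{0,1}+D^{-1,2},
\]
and these terms raise the weight by $2$, $3$ and $4$. Let $r\geq 2$. By the Leibniz
rule, the components of $D^{(r)}$ have bidegrees $(r-a,a)$ with $a\geq -1$. Such a
component raises the weight by $2r+a\geq 3$, with equality only for the bidegree
$(3,-1)$. Therefore
\begin{equation}\label{eq:D2D3}
D=D_2+D_3+\cdots,\qquad D_2=D^{1,0},\qquad D_3=D^{0,1}+D^{3,-1}.
\end{equation}
In particular each $W_nC$ is a dg submodule. The equation $D^2=0$ shows that
$D_2^2=0$ and that $D_3$ induces a differential on $H(C,D_2)$. We denote by $E_m(C)$
the part of weight $m$ of $H(H(C,D_2),D_3)$.

\begin{lemma}\label{lem:HS}
Let $C$ be a minimal module on $N$, and suppose that $H^i(J;N)=0$ for $i\neq t$.
Then, weight by weight, $H(C,D_2)=\La V''\ot H^t(J;N)$. Moreover
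\[
E_{2t+3a}(C)\cong H^{t+a}(L;N)\qquad\text{for } a\geq 0,
\]
and $E_m(C)=0$ for all other values of $m$.
\end{lemma}

\begin{proof}
The filtration of $C^*(L;N)$ by the word length in $V''$ gives the
Hochschild--Serre spectral sequence of the ideal $J$. Its first two differentials
are induced by $D^{1,0}$ and $D^{0,1}$. The cohomology of $D^{1,0}$ in bidegree
$(i,a)$ is $\La^aV''\ot H^i(J;N)$, which proves the first assertion. Since only
the row $i=t$ is nonzero, the spectral sequence degenerates after the differential
induced by $D^{0,1}$. So the cohomology of this differential in bidegree $(t,a)$
is $H^{t+a}(L;N)$.

The two summands of $D_3$ in \eqref{eq:D2D3} have different bidegrees, so each of
them anticommutes with $D_2$. The map induced by $D^{3,-1}$ on $H(C,D_2)$ takes the
row $i=t$ to the row $i=t+3$, and hence vanishes. Thus $D_3$ and $D^{0,1}$ induce
the same differential.
\end{proof}

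\begin{lemma}\label{lem:step}
Let $C$ be a minimal module with $E_m(C)=0$. Then every cocycle $z\in W_mC$ can be
written as
\[
z=Du+Dv+z',
\]
where $u$ has weight $m-3$ and $D_2u=0$, the element $v$ has weight $m-2$, and
$z'$ is a cocycle in $W_{m+1}C$. We may choose $u$ in any given graded space of
representatives for $H(C,D_2)$ in weight $m-3$.
\end{lemma}

\begin{proof}
Write $z=z_m+z_{m+1}+\cdots$ according to weight. The equation $Dz=0$ gives
$D_2z_m=0$ and $D_3z_m+D_2z_{m+1}=0$. So $z_m$ defines a class in $E_m(C)$. As this
class is zero, we have $z_m=D_3u+D_2v$ with $u$ and $v$ as in the statement. Then
$z-Du-Dv$ lies in $W_{m+1}C$.
\end{proof}

\subsection{Morphisms to the ground field}
By \eqref{eq:HJG}, Lemma \ref{lem:HS} applies to $P$ with $t=0$. It shows that the
subspace $\La V''\ot\Ga^J$ of $P$ is a space of representatives for $H(P,D_2)$,
and that
\begin{equation}\label{eq:EP}
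E_m(P)=0\qquad\text{for all } m\geq 1.
\end{equation}
We have $k\cong P^\vee$ in $\cD(A)$ and $W_n\ot_AP=W_nP$. Since $P$ is semifree, the
adjunction between tensor product and $\Hom$ gives an isomorphism
\begin{equation}\label{eq:duality}
\bigoplus_{i}\Hom_{\cD(A)}(W_n,\Sg^ik)\cong H(W_nP)^\vee,
\end{equation}
compatible with the inclusions $W_{n+1}\subset W_n$. Every morphism
$b\colon\Sg^ik\to\Sg^jk$ is, up to shift, the dual of an $A$-linear chain map
$\varphi\colon P\to P$. Under \eqref{eq:duality}, composition with $b$ becomes, up
to sign, precomposition with the map induced by $\varphi$ on $H(W_nP)$.

We say that a morphism $W_n\to M$ of $\cD(A)$ \emph{vanishes on} $W_m$, where
$m\geq n$, if its composite with the inclusion $W_m\to W_n$ is zero in $\cD(A)$.

\begin{prop}\label{prop:three}
Let $n\geq 0$. Every morphism $W_n\to\Sg^ik$ vanishes on $W_{n+3}$.
\end{prop}

\begin{proof}
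By \eqref{eq:duality}, we must show that every cocycle of $W_{n+3}P$ belongs to
$D(W_nP)$. Let $m\geq n+3$. By \eqref{eq:EP} and Lemma \ref{lem:step}, every cocycle
of $W_mP$ is congruent modulo $D(W_nP)$ to a cocycle of $W_{m+1}P$. In a fixed
degree, $W_mP$ is zero for large $m$. The claim follows.
\end{proof}

\begin{prop}\label{prop:regular}
Suppose that $U(L/J)$ has no zero divisors. Let $n\geq 1$ and let
$\omega\colon W_n\to\Sg^ik$ be a morphism which does not vanish on $W_{n+2}$. If
$b\colon\Sg^ik\to\Sg^jk$ satisfies $b\circ\omega=0$, then $b=0$.
\end{prop}

\begin{proof}
We view $\omega$ as a homogeneous linear form on $H(W_nP)$. Define a linear form
$\lambda$ on $W_{n-1}P$ by
\[
\lambda(w)=\omega([Dw]).
\]
This makes sense because $Dw$ is a cocycle of $W_nP$. The form $\lambda$ vanishes on
$W_nP$.

By assumption there is a cocycle $z\in W_{n+2}P$ with $\omega([z])\neq 0$. Apply
Lemma \ref{lem:step} with $m=n+2$. We get $z=Du+Dv+z'$, where
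$u\in\La V''\ot\Ga^J$ has weight $n-1$, the element $v$ has weight $n$, and $z'$ is a
cocycle of $W_{n+3}P$. The class of $Dv$ in $H(W_nP)$ is zero, and so is that of
$z'$ by the proof of Proposition \ref{prop:three}. Hence $\lambda(u)\neq 0$. So
there is a monomial $c\in\La V''$ of weight $n-1$ such that the homogeneous form
\[
\lambda_c\colon\Ga\to k,\qquad \gamma\mapsto\lambda(c\ot\gamma),
\]
does not vanish on $\Ga^J$. By \eqref{eq:HJG}, this means that $\lambda_c$, viewed
as an element of $UL$, does not belong to $\fp$.

Let $\varphi\colon P\to P$ be a chain map whose dual represents $b$, and let
$\gamma\in\Ga$ be homogeneous. We have
$\varphi(c\ot\gamma)\equiv\pm\, c\ot\bar\varphi(\gamma)$ modulo $W_nP$. Therefore
\[
\lambda_c(\bar\varphi(\gamma))=\pm\,\lambda(\varphi(c\ot\gamma))
=\pm\,\omega([\varphi(D(c\ot\gamma))])=0,
\]
where the last equality is the hypothesis $b\circ\omega=0$. By \eqref{eq:action} we
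obtain $u_\varphi\lambda_c=0$. Lemma \ref{lem:regular} gives $u_\varphi=0$, and so
$b=0$.
\end{proof}

\subsection{A nonvanishing result}

We first recall that a module with finite dimensional cohomology can be built
from shifts of $k$, one for each element of a basis of its cohomology.

\begin{lemma}\label{lem:cell}
Let $M$ be a dg $A$-module with $\dim H(M)=m$, where $0<m<\infty$. Then there is a
triangle $M_1\to M\to\Sg^ik\to\Sg M_1$ in $\cD(A)$ with $\dim H(M_1)=m-1$.
\end{lemma}

\begin{proof}
Let $r$ be the least degree with $H^r(M)\neq 0$, and let $Z\subset M^r$ be a
complement of the coboundaries. Since $A^0=k$, the subspace $M'=Z\oplus M^{>r}$ is a
dg submodule, and its inclusion is a quasi-isomorphism. The quotient
$M'/M^{>r}=Z$ is a sum of copies of $\Sg^{-r}k$, and $H^r(M')$ embeds into it. By
projecting onto a suitable copy we get a morphism $M\to\Sg^{-r}k$ which is
surjective in cohomology. We complete it to a triangle.
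\end{proof}

\begin{prop}\label{prop:nonzero}
The inclusion $W_{3p-s_J}\to A$ is nonzero in $\cD(A)$.
\end{prop}

\begin{proof}
The complex
\[
C=\Hom_A(P,A)=\Hom_k(\Ga,\La V)=\prod_{i\geq 0}\La^iV\ot UL
\]
is a minimal module on the dual of $\Ga$, which is a free $UL$-module of rank one.
We have $W_nC=\Hom_A(P,W_n)$. By \eqref{eq:HJU}, Lemma \ref{lem:HS} applies with
$t=s_J$. Together with Theorem \ref{thm:depth} for $L$, it shows that $E_m(C)=0$
unless
\[
m=2s_J+3(p-s_J)=3p-s_J.
\]
We apply Lemma \ref{lem:step} for $m=0,1,\dots,3p-s_J-1$, and find that every
cocycle of $C$ is cohomologous to a cocycle of $W_{3p-s_J}C$. Thus every morphism
$\Sg^ik\to A$ of $\cD(A)$ factors through the inclusion of $W_{3p-s_J}$.

It remains to see that one of these morphisms is nonzero. By Lemma \ref{lem:cell},
the module $A$ belongs to the triangulated subcategory generated by $k$. If all
morphisms from shifts of $k$ to $A$ were zero, the identity of $A$ would be zero as
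well, which is absurd.
\end{proof}

\section{Lower bounds for the cohomology}\label{sec:bounds}

\subsection{The main estimate}
In this subsection, $J\subset L$ is a graded ideal such that $U(L/J)$ has no zero
divisors.

\begin{prop}\label{prop:count}
Let $M$ be a dg $A$-module with $\dim H(M)=m<\infty$, and let $n\geq 1$. Then every
morphism $f\colon W_n\to M$ of $\cD(A)$ vanishes on $W_{n+2m+1}$.
\end{prop}

\begin{proof}
We argue by induction on $m$, for all $n$ at once. The case $m=0$ is trivial. If
$m=1$, then $M$ is a shift of $k$ by Lemma \ref{lem:cell}, and the claim is
Proposition \ref{prop:three}. Let $m\geq 2$. By Lemma \ref{lem:cell} there are
triangles
\[
M_1\to M\xrightarrow{\ \pi\ }\Sg^ik\to\Sg M_1,\qquad
M_2\to M_1\to\Sg^jk\to\Sg M_2,
\]
with $\dim H(M_1)=m-1$ and $\dim H(M_2)=m-2$. Put $\omega=\pi\circ f$.

Suppose first that $\omega$ vanishes on $W_{n+2}$. Then the restriction of $f$ to
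$W_{n+2}$ factors through $M_1$. By induction it vanishes on
$W_{(n+2)+2(m-1)+1}=W_{n+2m+1}$.

Suppose now that $\omega$ does not vanish on $W_{n+2}$. Let $Q$ be the cone of the
composite $M_2\to M_1\to M$. By the octahedral axiom there is a triangle
\[
\Sg^jk\to Q\xrightarrow{\ \rho\ }\Sg^ik\xrightarrow{\ b\ }\Sg^{j+1}k
\]
such that $\pi$ is the composite of $M\to Q$ and $\rho$. Thus $b\circ\omega=0$, and
Proposition \ref{prop:regular} gives $b=0$. So $Q\cong\Sg^ik\oplus\Sg^jk$. By
Proposition \ref{prop:three}, the composite $W_n\to M\to Q$ vanishes on $W_{n+3}$.
Hence the restriction of $f$ to $W_{n+3}$ factors through $M_2$. By induction it
vanishes on $W_{(n+3)+2(m-2)+1}=W_{n+2m}$, and therefore on $W_{n+2m+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A=(\La V,d)$ be a minimal Sullivan algebra such that $V=V^{\geq 2}$ and $H(A)$
are finite dimensional. Let $J$ be a graded ideal of its homotopy Lie algebra $L$
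such that $U(L/J)$ has no zero divisors. Then
\[
2\beta\geq 3p-\dim J_{\even}+2h-3.
\]
\end{theorem}

\begin{proof}
Let $S\subset V$ be the image of $H(A^+)$, so that $\dim S=h$. We regard
$V=A^+/(A^+)^2$ and $S$ as sums of shifts of $k$. Choose a graded projection
$V\to S$, and let $g\colon W_2=A^+\to S$ be the resulting map of dg modules. It is
surjective, and it is surjective in cohomology. So its kernel $K$ satisfies
\[
\dim H(K)=\beta-1-h.
\]
By Proposition \ref{prop:three}, the morphism $g$ vanishes on $W_5$. Hence the
inclusion $W_5\to A^+$ factors in $\cD(A)$ through a morphism $W_5\to K$. By
Proposition \ref{prop:count}, this morphism vanishes on $W_n$ for
\[
n=5+2(\beta-1-h)+1=2\beta-2h+4.
\]
It follows that the inclusion $W_m\to A$ is zero in $\cD(A)$ for every
$m\geq 2\beta-2h+4$. By Proposition \ref{prop:nonzero}, we must have
$3p-s_J\leq 2\beta-2h+3$.
\end{proof}

\subsection{Application to the Hilali conjecture}
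We return to the notation of the introduction.

\begin{corollary}\label{cor:spaces}
Every rationally elliptic space $X$ satisfies $2\beta\geq 3p-s+2h-3$.
\end{corollary}

\begin{proof}
Let $k=\QQ$ and let $A$ be the minimal model of $X$. Then $V$ is dual to
$\pi_*(X)\ot\QQ$, the map $H(A^+)\to V$ is dual to the Hurewicz map, and the bracket
of $L$ corresponds up to sign to the Whitehead product (see
\cite[\S\S 13, 15, 21]{FHT}). So the numbers $p$, $q$, $\beta$ and $h$ attached to $A$
are those attached to $X$, and $s=\dim[L_{\odd},L_{\odd}]$. By the Jacobi identity,
\[
J=L_{\odd}\oplus[L_{\odd},L_{\odd}]
\]
is an ideal, and $\dim J_{\even}=s$. The quotient $L/J$ is concentrated in even
degrees, so it is an ordinary Lie algebra. Its enveloping algebra has no zero
divisors by the Poincar\'e--Birkhoff--Witt theorem. Now apply Theorem
\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:Hilali}
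Let $X$ be a rationally elliptic space.
\begin{itemize}
\item[a)] If $p\geq s+2q-2h+2$, then $\dim H^*(X;\QQ)\geq\dim\pi_*(X)\ot\QQ$.
\item[b)] The same conclusion holds if $p\geq q(q+5)/2$.
\item[c)] Without any condition on $p$, we have
\[
\dim H^*(X;\QQ)\geq\frac32\,\dim\pi_*(X)\ot\QQ-\frac{q^2+7q+2}{4}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Under the hypothesis of a), Corollary \ref{cor:spaces} gives
$2\beta\geq 2(p+q)-1$. As $\beta$ is an integer, we get $\beta\geq p+q$.

Statements b) and c) are clear if $V=0$. Otherwise a generator of least degree is
a cocycle, so $h\geq 1$. The bracket is symmetric on $L_{\odd}$, so
$s\leq q(q+1)/2$. Therefore $s+2q-2h+2\leq q(q+5)/2$, and b) follows from a). The
same two inequalities give
\[
2\beta\geq 3p-\frac{q(q+1)}{2}-1=3(p+q)-\frac{q^2+7q+2}{2},
\]
which is c).
\end{proof}

\begin{remark}\label{rem:limit}
By Theorem \ref{thm:main}, part a) remains true with $s$ replaced by
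$\dim J_{\even}$ for any graded ideal $J$ such that $U(L/J)$ has no zero divisors.
This number can be smaller than $s$; see \cite{AL} for a criterion for the absence
of zero divisors. On the other hand, such an ideal must contain every homogeneous
odd element $x$ with $[x,x]=0$, because $x^2=0$ in $UL$. It then contains
$[x,L_{\odd}]$ as well. So it may contain most of $L_{\even}$, and in this case our
estimate does not reach $p+q$. This is why the method leaves part of the conjecture
open.
\end{remark}

\end{document}
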